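# Cut elimination for linear logics with fixed points and general exponentials: digging and an exact criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer and Saurin proved cut elimination for non-wellfounded linear logics with fixed points and super exponentials. They assume eight sufficient axioms and leave the digging rule open. We consider a larger class of exponential rules, including digging. For every set of such rules, we prove that the non-wellfounded system has cut elimination if and only if its finite, fixed-point-free fragment does. In that case every fair sequence of an explicit reduction converges to a valid cut-free proof. We also give a necessary and sufficient local criterion for the two existing families of super exponentials.

## 1. Known results and what is new

Cut elimination for non-wellfounded proofs with fixed points is due to Fortier and Santocanale [FS] for additive logic, to Baelde, Doumane and Saurin [BDS] for $\mu\mathsf{MALL}^\infty$, and to Saurin [S] for $\mu\mathsf{LL}^\infty$. Further work on the exponential-free system relaxes the validity condition [BDKS] or gives proofs by reducibility [CL].

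For parametrised exponentials, the best results I know are two incomparable theorems.

* **Bauer and Laurent [BL]** treat finite proofs without fixed points. They allow functorial promotion, dereliction, digging, and contractions that change labels. Three axioms on the parameters are sufficient for cut elimination.
* **Bauer and Saurin [BS]** treat non-wellfounded proofs with fixed points. They allow multiplexing, label-preserving contraction, and functorial, unary and Girard promotions. Under the eight axioms of their Table 1, fair multicut reductions converge to cut-free proofs. They leave digging open, observing that it conflicts with the finiteness of the Fischer–Ladner closure.

Section 2 defines a rule format containing both families. A set $R$ of rules gives a finite system $\mathsf{LL}(R)$ without fixed points and a non-wellfounded system $\mu\mathsf{LL}^\infty(R)$ with them.

**Theorem 1.** *For every set $R$ of rules, the following are equivalent.*

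* *(a) Every sequent provable in $\mu\mathsf{LL}^\infty(R)$ has a cut-free proof in $\mu\mathsf{LL}^\infty(R)$.*
* *(b) Every sequent provable in $\mathsf{LL}(R)$ has a cut-free proof in $\mathsf{LL}(R)$.*
* *(c) $R$ satisfies the closure condition (C) of Section 3.*

*When they hold, every proof has a fair reduction sequence in the sense of Section 6. Every such sequence converges to a cut-free proof of the same sequent.*

**Theorem 2.** *The local condition (L) of Section 7 implies (a)–(c). It is equivalent to them for every choice of parameters in the family of [BL] or of [BS].*

Theorem 1 improves the theorem of [BS] in three ways.

1. It covers digging, and gives cut elimination with fixed points for every system covered by [BL].
2. Its hypothesis is necessary, so it cannot be weakened within this rule format.
3. Fairness only requires that each pending multicut is eventually reduced. The choice of redex inside it is arbitrary.

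Our exponential reduction steps differ from those of [BS]. The proof of Theorem 1 uses no earlier cut-elimination theorem.

Several ideas come from earlier work. Multicuts are used as in [FS, BDS]. Refuting a bad reduction by giving truth values to cut formulas is the idea of [BDS]; we obtain these values from a game. The conclusion of Proposition 5 is akin to the external progressivity of [CL]. Words of labels appear in the substitution lemma of [BL]. Testing rules on generic instances is in the spirit of [CT].

## 2. The systems

Fix a set $E$ of *labels* and an infinite set of atoms. Formulas are the closed expressions built from atoms $p,p^\perp$, the connectives and units of MALL, the modalities $!_\sigma$ and $?_\sigma$ for $\sigma\in E$, variables, and the binders $\mu,\nu$. Negation is the usual involution, with $X^\perp=X$.

Sequents are one-sided finite multisets of formula occurrences. Every system has the axiom $\vdash F,F^\perp$ for all $F$, the cut rule, and the *logical rules*. These are the MALL rules and the unfoldings, which infer $\vdash\Gamma,\eta X.F$ from $\vdash\Gamma,F[\eta X.F/X]$ for $\eta\in\{\mu,\nu\}$.

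For a word $w=\sigma_1\cdots\sigma_k$ over $E$, write $?_wA$ for $?_{\sigma_1}\cdots{?_{\sigma_k}}A$, and similarly $!_wA$. The empty word is $\varepsilon$. For a finite list $W$ of words, $?_WA$ is the list of the $?_wA$ with $w\in W$, counting repetitions.

A *slot* is a pair $(\tau,W)$ of a label and a finite list of words. A *rule* has slots $(\tau_1,W_1),\dots,(\tau_n,W_n)$, with $n\ge0$. It is either *structural* (left) or a *promotion* with a *head* $\sigma$ (right):

$$
\frac{\vdash\Gamma,\ ?_{W_1}B_1,\dots,?_{W_n}B_n}{\vdash\Gamma,\ ?_{\tau_1}B_1,\dots,?_{\tau_n}B_n}
\qquad\qquad
\frac{\vdash A,\ ?_{W_1}B_1,\dots,?_{W_n}B_n}{\vdash\ !_\sigma A,\ ?_{\tau_1}B_1,\dots,?_{\tau_n}B_n}
$$

Here $\Gamma,A,B_i$ are arbitrary. The principal formula of a promotion is $!_\sigma A$.

| Rule | Slots |
|---|---|
| weakening | $(\tau,[\,])$ |
| dereliction, multiplexing | $(\tau,[\varepsilon,\dots,\varepsilon])$ |
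| general contraction | $(\tau,[\rho_1,\dots,\rho_k])$ |
| digging | $(\tau,[\rho_1\rho_2])$ |
| absorption | $(\tau,[\varepsilon,\tau])$ |
| functorial or unary promotion | each $(\tau_i,[\varepsilon])$ |
| Girard promotion | each $(\tau_i,[\tau_i])$ |
| K4-style promotion | each $(\tau_i,[\varepsilon,\tau_i])$ |

Let $R$ be any set of rules. Proofs of $\mathsf{LL}(R)$ are finite and contain no fixed points. Pre-proofs of $\mu\mathsf{LL}^\infty(R)$ are possibly infinite derivation trees.

### Validity

Each occurrence in a premise, other than a cut formula, is a *child* of exactly one occurrence in the conclusion, its *parent*. In a rule of $R$, the children of $?_{\tau_i}B_i$ are the formulas $?_{W_i}B_i$.

A *thread* on an infinite branch starts at any height and repeatedly passes to a child. Its *record* is the sequence of fixed-point formulas that it unfolds.

The *kernel* of a formula is obtained by erasing all its leading modalities, both $!$ and $?$. Rules of $R$ preserve kernels. Hence each entry of a record occurs, outside all binders, in the unfolding of the previous entry. So even with digging, a record is the record of an ordinary Fischer–Ladner path.

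We use the following standard fact about such paths [BDS, CL]: in an infinite record, one of the formulas occurring infinitely often is a subformula of all the others that occur infinitely often. A record is *valid* if it is infinite and this formula is a $\nu$-formula. Validity depends only on a tail of the record. Exactly one of an infinite record and its dual is valid.

A *proof* of $\mu\mathsf{LL}^\infty(R)$ is a pre-proof in which every infinite branch has a thread with a valid record. On the systems of [BS], this is their validity condition.

## 3. Test sequents

A *pattern* is a formula $?_wp$ with $p$ a positive atom. The letters $\Theta,\Xi,\Lambda$ denote finite multisets of patterns. A *product* is a formula

$$\langle T_1,\dots,T_k\rangle=T_1\otimes(\cdots\otimes(T_k\otimes1)),\qquad k\ge0,$$

and the $T_i$ are its *factors*. *Test formulas* are generated by

$$T::=p^\perp\ \mid\ !_\sigma T\ \mid\ \langle T_1,\dots,T_k\rangle .$$

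Write $\Vdash T,\Theta$ if $\vdash T,\Theta$ has a finite cut-free proof. Write $\Theta'\Rightarrow\Theta$ if $\vdash\Theta$ follows from $\vdash\Theta'$ by zero or more structural rules. Such a derivation can be performed in any context. All derivations are stable under substitution of formulas for atoms.

**Lemma 3.**

1. *$\Vdash\langle T_1,\dots,T_k\rangle,\Theta$ if and only if there are $\Theta_i$ with $\Vdash T_i,\Theta_i$ for all $i$ and $\Theta_1,\dots,\Theta_k\Rightarrow\Theta$.*
2. *$\Vdash p^\perp,\Theta$ if and only if $p\Rightarrow\Theta$.*
3. *Let $S$ be a product with $\Vdash\ !_uS,\Theta$. There is $\Theta'$ with $\Vdash S,\Theta'$ such that, for a fresh atom $x$, the sequent $\vdash\ !_ux,\Theta$ follows from $\vdash x,\Theta'$ by rules of $R$.*

*Proof.* In a cut-free proof of $\vdash T,\Theta$, every sequent consists of one test formula and some patterns. Structural rules act only on the patterns. In an axiom, the test formula is the dual of a pattern, so it contains no product.

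The "if" directions are immediate. For the converses, remove the structural rules at the end of the proof. In (2), an axiom remains. In (1), the remaining proof ends with the rule for $1$ or $\otimes$, and we use induction on $k$.

For (3), go up the proof until the test formula first becomes $S$. All rules passed belong to $R$, and they remain correct when $S$ is replaced by $x$. ∎

By (1), permuting the factors of a product $S$ preserves $\Vdash S,\Theta$. So does *flattening*, which replaces a factor that is itself a product by its own factors. By (3), both operations also preserve $\Vdash\ !_uS,\Theta$.

For a rule $r$ with slots $(\tau_i,W_i)$, let $S$ be the product of all $!_wT_i$ with $1\le i\le n$ and $w\in W_i$. Put

$$r(T_1,\dots,T_n)=\begin{cases}S&\text{if $r$ is structural,}\\ !_\sigma S&\text{if $r$ is a promotion with head $\sigma$.}\end{cases}$$

> **Condition (C).** For every $r\in R$, all test formulas $T_i$ and all $\Theta_i$: if $\Vdash\ !_{\tau_i}T_i,\Theta_i$ for each $i$, then $\Vdash r(T_1,\dots,T_n),\Theta_1,\dots,\Theta_n$.

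**Proof of (a) ⇒ (b).** A cut-free proof of a sequent without fixed points contains no unfolding. By validity it has no infinite branch, so it is finite by König's lemma. ∎

**Proof of (b) ⇒ (c).** Axioms and the rules for $\otimes$ and $1$ prove $\vdash S,?_{W_1}T_1^\perp,\dots,?_{W_n}T_n^\perp$. Applying $r$ gives

$$\vdash r(T_1,\dots,T_n),\ ?_{\tau_1}T_1^\perp,\dots,?_{\tau_n}T_n^\perp .$$

Cut this with the $n$ given sequents and apply (b). ∎

It remains to prove (c) ⇒ (a) and convergence. Sections 4 and 5 analyse multicuts for arbitrary $R$. Section 6 uses (C) to turn their reduction into a derivation.

## 4. Nets

Fix a proof $\pi$. A net is a multicut of subproofs of $\pi$ in which pending promotions are recorded as words on the edges.

Formally, a *net* is a finite nonempty unrooted tree whose vertices are labelled by nodes of $\pi$. The *ports* of a vertex are the occurrences in its sequent. Each edge joins a port of one endpoint to a port of the other. A port belongs to at most one edge, and is called *linked* or *free* accordingly.

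There are two kinds of edge.

* A *plain* edge joins dual formulas.
* A *door* carries a nonempty word $u$. It joins an *outer* port $?_uA^\perp$ to an *inner* port $A$. The subtree on the inner side is its *box*.

A door with an empty word will mean a plain edge.

The components left after deleting the doors are the *levels*. We require a *top* level that lies on the outer side of every door. Its vertices are *active*.

A *step* acts on an active vertex $v$, its *centre*, according to the rule of $\pi$ at $v$. It yields at most two successor nets. When a vertex is replaced by premises, its edges move to the children of its ports, unless stated otherwise.

**(Cut)** The rule is a cut. Replace $v$ by its two premises, joined by a plain edge.

**(Key)** The rule is ⅋, $\&$, $\bot$ or $\nu$. Its principal port is joined by a plain edge to the principal port of a logical rule at a vertex $v'$. Perform the usual principal reduction:

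* For ⅋ and $\otimes$, replace $v,v'$ by their three premises, joined by two plain edges.
* For $\&$ and $\oplus$, or $\nu$ and $\mu$, replace them by the two matching premises, joined by a plain edge.
* For $\bot$ and $1$, delete $v'$ and replace $v$ by its premise.

**(Out)** The rule is logical and its principal port is free. There is one successor for each premise. Replace $v$ by that premise, and keep the subtrees attached to those ports that have a child in it.

**(Exp)** The rule belongs to $R$, and each of its slot ports is free or is the outer port of a door. Replace $v$ by its premise.

* Suppose a slot $(\tau,W)$ is on a door. The word of this door has the form $\tau u$. For each $w\in W$, attach a copy of the box to the corresponding child, by a door with word $wu$. Discard the original box.
* Suppose the rule is a promotion with head $\sigma$ and its principal port is linked. That edge is necessarily plain. It becomes a door with word $\sigma$, with the premise of $v$ on the inner side.

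**(Ax2)** The rule is an axiom with both ports linked. Delete $v$ and fuse its two edges. At most one of them is a door, since two dual formulas cannot both begin with $?$. If one is, the fused edge is a door with the same word and inner port.

**(Ax1)** The rule is an axiom with exactly one linked port. Delete $v$ and its edge. The port at the other end becomes free.

**(Ax0)** The rule is an axiom with no linked port. There is no successor.

For example, digging on a door just changes its word from $\tau u$ to $\rho_1\rho_2u$.

Two kinds of step are called *exits*: (Exp) for a promotion whose principal port is free, and (Ax1) on a door. In both, $v$ is the only active vertex. The new top level is that of its premise or of its neighbour, respectively.

For a promotion with a linked principal port, $v$ is a leaf of the top level, and the rest of that level is the new top level. In the other steps, the surviving active vertices and the new premises lie in one level, which is the top level. Thus every successor is a net.

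**Lemma 4.** *Every net has a step.*

*Proof.* Suppose not. Then no active vertex is a cut or an axiom. An active logical rule has its principal port on a plain edge. An active rule of $R$ has some slot port on a plain edge. Let each active vertex select such an edge.

The top level has fewer edges than vertices, so some edge is selected from both ends. Its two formulas are dual, and neither begins with $!$. Hence both are principal for logical rules, and (Key) applies. This is a contradiction. ∎

Each vertex of a successor is either a premise of an old vertex or a *copy* of one. Untouched vertices count as copies. The centre has no copy. Each port of a copy is regarded as the child of the corresponding old port. Children of free ports are free.

The list of steps gives two further properties.

* **(P1)** An active vertex has at most one copy in a given successor, and this copy is active.
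* **(P2)** Suppose that a vertex and a copy of it are both inactive. Then the port of the copy leading towards the top level is the child of the port that did so before.

For (P2), note that the new top level is at the site of the step, and that boxes are only ever copied whole.

## 5. Every infinite run has a valid free thread

A *run* is an infinite sequence of nets $N_0,N_1,\dots$, with a step of each $N_i$ having $N_{i+1}$ as a successor. The net $N_0$ is a single vertex, labelled by the root of $\pi$. We assume nothing about $R$ or about the choice of steps.

**Proposition 5.** *In every run there are an index $i_0$ and free ports $h_i$ of $N_i$, for $i\ge i_0$, such that $h_{i+1}$ is a child of $h_i$ and the record of $(h_i)$ is valid.*

We define a game on each edge. Informally, each of its two players claims that the formula at his end is false. We then follow a vertex all of whose linked formulas are false.

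### The game

Say that a linked port of $N_i$ *faces the centre* if the centre of step $i$ lies on the other side of its edge. Each edge has exactly one such port. The centre has none, and every other vertex has exactly one.

A position is a pair $(i,e)$, where $e$ is an edge of $N_i$, with one player seated at each port of $e$.

A *residual* of $e$ is an edge of $N_{i+1}$ whose two ports are children of the two ports of $e$. A move goes to a residual, and each player passes to the child of his port.

In (Ax2), we also declare the fused edge to be the unique residual of each of the two old edges. The player who was not at the axiom passes to the child of his port, and his opponent takes the other end.

The player whose port faces the centre makes the move, and loses if there is no residual. There is one exception: on the edge deleted by (Ax1), the player at the axiom loses at once.

During a play, the two players' formulas have dual kernels. These kernels change only at (Key) steps on the current edge. The unfoldings at those steps give each player a record, and the two records are dual.

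A player is *at rest* in an infinite play if, from some time on, his vertex is always a copy of his previous vertex. In that case the records are finite.

Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$. The loser of an infinite play is determined as follows.

* **(W1)** If the records are infinite, the player whose record is valid loses.
* **(W2)** If at least one player is at rest, the player whose set of move times belongs to $\mathcal U$ loses.
* **(W3)** Otherwise the records are finite, so the kernels are eventually constant. The loser is the player whose final kernel is a positive atom or has main connective $\otimes,\oplus,1,0$ or $\mu$.

Every play has exactly one loser. Times are indices in the run, so deleting an initial segment of a play does not change the loser.

**The winning conditions are Borel.** There are countably many positions, and the division into three cases is Borel. The outcomes in (W1) and (W3) are also Borel.

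Consider (W2). By (P1), the vertex of a player at rest is either eventually always active or eventually always inactive.

In the active case, (P1) shows that the play is determined by a finite initial segment and the choice of that player. There are only countably many such plays.

In the inactive case, recall that the centre is always active. By (P2), the player's port eventually always faces the centre or eventually never does. So one player makes all but finitely many moves, and he is the loser.

Thus (W2) agrees with a Borel condition outside a countable set, and is itself Borel.

Martin's theorem [M] states that a two-player game of perfect information on a countable tree, with a Borel winning condition, is determined. Hence **at each position exactly one player has a winning strategy**.

### Proof of Proposition 5

We choose vertices $x_i$ of $N_i$, each a copy or a premise of the previous one. We also equip each linked port of $x_i$ with a winning strategy for the player seated there.

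We maintain the following property. If a linked port of $x_{i+1}$ has a parent, then the move from the parent's edge to its own edge agrees with the parent's strategy. The port inherits the continuation of that strategy, which is still winning.

The vertex $x_0$ has no linked port. Suppose $x_i$ has been chosen.

*Case 1: $x_i$ is the centre.* None of its players is to move, so passing to any residual agrees with their strategies.

* In (Cut), one of the two players wins on the new edge. Let $x_{i+1}$ be his premise, and equip his port with a winning strategy.
* In (Key), (Out) and (Exp), exactly one premise of $x_i$ lies in $N_{i+1}$. Take it.
* The axiom steps cannot occur. In (Ax2), the strategies at the two ports of $x_i$ would give winning strategies at opposite ends of the fused edge. In (Ax1), the player at $x_i$ loses at once. Step (Ax0) has no successor.

*Case 2: $x_i$ is not the centre.* Exactly one of its ports, $h$, faces the centre.

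If the edge of $h$ is deleted by (Ax1), take the unique copy of $x_i$. Otherwise the winning strategy at $h$ chooses a residual, and thus a child of $h$. Let $x_{i+1}$ be the vertex of that child. The other players at $x_i$ are not to move, so the property is maintained.

This completes the construction.

We claim that $x_{i+1}$ is a premise of $x_i$ infinitely often. Otherwise, from some time on, $x_{i+1}$ is always a copy of $x_i$, and $x_i$ is never the centre. Identify the finitely many ports of these copies. At each late time, exactly one of them faces the centre. So some port does this at a set of times belonging to $\mathcal U$.

This port stays linked forever. Its edges form a play that follows its winning strategy. But its player is at rest and loses by (W2), a contradiction.

The labels of the $x_i$ therefore trace an infinite branch of $\pi$. Since $\pi$ is valid, there are ports $h_i$ of $x_i$, for all large $i$, each the parent of the next, with a valid record.

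If all the $h_i$ were linked, their edges would form a play following a winning strategy, and its player would lose by (W1). So some $h_i$ is free, and then all later ones are free. ∎

## 6. The reduction

Assume (C) from now on.

### States

Every formula is uniquely of the form $?_wC$, where its *core* $C$ does not begin with $?$.

Let $N$ be a net and $\Gamma$ a sequent. A *naming* assigns an atom to each free port of $N$ and each occurrence of $\Gamma$, so that items with the same name have the same core. An item with formula $?_wC$, core $C$ and name $p$ has the pattern $?_wp$. The substitution $s$ sending each name to its core recovers the formulas from their patterns.

For each level $K$, define a product $T_K$, starting from the innermost levels. It has the following factors:

* $\theta^\perp$, for each free port in $K$, where $\theta$ is the pattern of that port;
* $!_uT_{K'}$, for each door with word $u$, outer port in $K$ and inner port in $K'$.

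A *state* is a pair $(N,\Gamma)$ with a naming such that, for some ordering of the factors of these products,

$$\Vdash T_{\mathrm{top}},\Theta,$$

where $\Theta$ consists of the patterns of $\Gamma$.

The *initial state* consists of $N_0$ and the conclusion of $\pi$. Each occurrence gets its own name, shared with the corresponding port. The required sequent is $\vdash\langle\theta_1^\perp,\dots,\theta_n^\perp\rangle,\theta_1,\dots,\theta_n$, which has a cut-free proof.

A name is *fresh* if it occurs in no state on the path from the initial state to the current one. An occurrence *descends* from another if it is reached from it by a possibly empty chain of children.

**Lemma 6.** *Let $(N,\Gamma)$ be a state, and let a step of $N$ have successors $N'_1,\dots,N'_m$. There are states $(N'_j,\Gamma_j)$ and a finite cut-free derivation $D$ of $\vdash\Gamma$ from $\vdash\Gamma_1,\dots,\vdash\Gamma_m$, with the following properties.*

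* **(N1)** *A child of a free port keeps its parent's name, unless that parent is the principal port of the logical rule or promotion at the centre.*
* **(N2)** *An occurrence of $\Gamma_j$ either has a fresh name, borne by no other occurrence of $\Gamma_j$, or descends without unfolding from an occurrence of $\Gamma$ with the same name.*
* **(N3)** *Suppose the centre is a logical rule or promotion with a free principal port $o$. Each child $o'$ of $o$ in $N'_j$ has a fresh name. The occurrence of $\Gamma_j$ with that name descends from an occurrence of $\Gamma$ with the name of $o$. The path between them unfolds exactly what the passage from $o$ to $o'$ unfolds.*

*Proof.* Let $T_1,\dots,T_k$ be the factors of $T_{\mathrm{top}}$. By Lemma 3(1), choose $\Theta_i$ with

$$\Vdash T_i,\Theta_i\qquad\text{and}\qquad\Theta_1,\dots,\Theta_k\Rightarrow\Theta .$$

Call $\Theta_i$ the *share* of $T_i$. By Lemma 3(2), we may take the share of a factor $p^\perp$ to be $p$.

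*Case 1: (Cut), (Key), (Ax2), or (Ax1) on a plain edge.* In the last case, the newly freed port has the same formula as the free port of the axiom, and takes its name. In every case the factors are unchanged. Keep $\Gamma$, and let $D$ contain no inference.

*Case 2: (Exp), other than an exit.* Let $r$ be the rule. Its slot $(\tau_i,W_i)$ contributes a factor $!_{\tau_i}U_i$, where

* $U_i=\theta^\perp$ if the port is free with pattern $?_{\tau_i}\theta$;
* $U_i={!_u}T_{K'}$ if the port is on a door with word $\tau_iu$ leading to $K'$.

Let $\Xi$ be the union of the shares of these factors. Condition (C) gives

$$\Vdash r(U_1,\dots,U_n),\Xi. \tag{1}$$

After the step, the child corresponding to $w\in W_i$ contributes the factor $!_wU_i$. The only exception is a door whose word becomes empty. There the copied level merges with the level of the premise, so the product $U_i$ is flattened.

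If $r$ is structural, the slot factors of $T_{\mathrm{top}}$ are therefore replaced by the factors of $r(U_1,\dots,U_n)$, up to flattening. If $r$ is a promotion, they are replaced by the factor of the new door, which is $r(U_1,\dots,U_n)$ up to flattening under its head.

In both cases, (1) and Lemma 3 show that $(N'_1,\Gamma)$ is a state. Again $D$ contains no inference.

*Case 3: an exit.* The centre has a free port with formula $!_uA$, where $u\ne\varepsilon$. If its name is $p$, its factor is $p^\perp$. The successor has a new free port $o'$ with formula $A$.

Let $S$ be the product of the factors of the new top level, omitting the one for $o'$. There is $\Xi$ with

$$\Vdash\ !_uS,\Xi\qquad\text{and}\qquad p,\Xi\Rightarrow\Theta .$$

For an axiom, this holds because $!_uS$ is the factor of its door. For a promotion, it follows from (1), as in Case 2.

Lemma 3(3) gives $\Xi'$ with $\Vdash S,\Xi'$. After substitution, it also gives a derivation of $\vdash\ !_uA,\Xi[s]$ from $\vdash A,\Xi'[s]$. Follow this by the $s$-instance of $p,\Xi\Rightarrow\Theta$ to obtain $D$.

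Put $\Gamma_1=A,\Xi'[s]$. Name $\Xi'[s]$ by the atoms of $\Xi'$, and give $A$ and $o'$ one fresh name. If $\theta$ is their pattern, then $\Vdash\theta^\perp,\theta$. Together with $\Vdash S,\Xi'$, this shows that $(N'_1,\Gamma_1)$ is a state.

*Case 4: (Out).* The principal formula $F$ is its own core. Say its factor is $T_1=p^\perp$. The $s$-instance of $p,\Theta_2,\dots,\Theta_k\Rightarrow\Theta$ derives $\vdash\Gamma$ from

$$\vdash F,\Theta_2[s],\dots,\Theta_k[s].$$

Above this sequent, apply the logical rule of the centre. Put $\Theta_i[s]$ in premise $j$ exactly when the factor $T_i$ survives in $N'_j$.

This is a correct inference. For $\otimes$, each other factor survives in exactly one successor. For $1$, there is no other factor. For $\top$, there is no premise. For the remaining rules, each other factor survives in every successor.

Give each child of $F$ its own fresh name, shared with the corresponding free port. Its factor $\theta^\perp$ has share $\theta$. The surviving factors keep their shares. By Lemma 3(1), we obtain states.

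*Case 5: (Ax0).* One of the two formulas, $F$, does not begin with $?$. Its factor is some $p^\perp$. The other has a factor $\theta^\perp$, with share $\Xi$, and $\theta^\perp[s]=F$.

Instantiating the cut-free proof of $\vdash\theta^\perp,\Xi$ proves $\vdash F,\Xi[s]$. The instance of $p,\Xi\Rightarrow\Theta$ then proves $\vdash\Gamma$.

In all cases, (N1)–(N3) follow from the choice of names and the fact that a rule of $R$ preserves the atom of a pattern from parent to child. ∎

### Reduction sequences

A *configuration* is a finite cut-free derivation of the conclusion of $\pi$ whose open leaves carry states. We start with the initial state alone.

A *reduction* chooses an open leaf and any step of its net. It replaces the leaf by a derivation $D$ and new states as in Lemma 6.

A sequence of reductions is *fair* if every state that appears is eventually reduced. By Lemmas 4 and 6, every state can be reduced. Always reducing the oldest open state therefore gives a fair sequence.

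**Every configuration denotes a proof with cuts.** We show by induction on levels that $\Vdash T_K,\Theta$ yields a proof of $\vdash\Theta[s]$ if $K$ is the top level, and of $\vdash A,\Theta[s]$ if $K$ is entered through an inner port $A$.

Choose shares for the factors of $T_K$. A free port $F$ with share $\Xi$ gives $\vdash F^\perp,\Xi[s]$ by substitution. A door with word $u$, inner formula $B$ and share $\Xi$ gives $\vdash\ !_uB,\Xi[s]$, by Lemma 3(3) and induction.

Cut together the subproofs of $\pi$ at the vertices of $K$, along the plain edges. Cut the result with the proofs just obtained, and finish with the structural rules supplied by Lemma 3(1). This adds finitely many inferences to finitely many subproofs of $\pi$, so the result is valid.

### End of the proof of Theorem 1

Take a fair reduction sequence. Its states form a tree with at most binary branching. The *height* of a state is the number of inferences below it in the configuration.

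An infinite path of states gives a run. By Proposition 5, this run contains infinitely many (Out) steps. Each emits an inference, so heights tend to infinity along the path.

By König's lemma, only finitely many states have height at most any given $d$. By fairness, they are all eventually reduced. The configurations, and the proofs they denote, therefore converge to a cut-free pre-proof $\pi'$ with the same conclusion as $\pi$.

It remains to prove that $\pi'$ is valid. Each derivation $D$ is finite, so an infinite branch of $\pi'$ passes through an infinite path of states $(N_i,\Gamma_i)$. Take the free ports $h_i$ given by Proposition 5.

Let $i_1<i_2<\cdots$ be the times at which $h_i$ is principal for a logical rule or promotion at the centre. There are infinitely many, since the record is infinite. At step $i_k$, the port receives a fresh name $q_k$. Exactly one occurrence $g_k$ of $\Gamma_{i_k+1}$ has this name.

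By (N1), the port keeps the name $q_k$ until step $i_{k+1}$. By (N3), $g_{k+1}$ descends from an occurrence of $\Gamma_{i_{k+1}}$ named $q_k$. Repeated use of (N2) shows that this occurrence descends from $g_k$ without unfolding.

Thus the $g_k$ lie on one thread of the branch. By (N3), its record is a tail of the record of $(h_i)$, and so is valid. Hence $\pi'$ is a proof. This establishes convergence and (c) ⇒ (a). ∎

## 7. A local criterion

Let $x$ be a negated atom. A *filler* for a label $\tau$ is one of the following:

* the axiom $\vdash\ !_\tau x,\ ?_\tau x^\perp$, with no hypothesis;
* an instance of a promotion of $R$ with head $\tau$, in which $A=x$ and the $B_j$ are distinct fresh atoms. Its premise $\vdash x,\Lambda$ is its *hypothesis*.

> **Condition (L).** For every $r\in R$, and every choice of fillers $\vdash\ !_{\tau_i}x_i,\Theta_i$ for its slot labels using disjoint sets of atoms, the sequent
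> $$\vdash r(x_1,\dots,x_n),\Theta_1,\dots,\Theta_n$$
> has a finite cut-free derivation from the hypotheses of the fillers.

We prove necessity for two classes of rule sets.

* **Class I:** every promotion slot has the form $(\tau,[\varepsilon])$. This contains the family of [BL].
* **Class II:** each structural rule is a weakening, a multiplexing or a label-preserving contraction, and each promotion is functorial, unary or Girard. This contains the family of [BS].

**Proof of Theorem 2.** Assume (L), and suppose that $\Vdash\ !_{\tau_i}T_i,\Theta_i$ for each $i$. Remove the final structural rules of these proofs. Each remaining proof ends with a substitution instance of a filler.

Apply these substitutions to the derivation given by (L). Supply the cut-free proofs of its hypotheses, and restore the structural rules. This proves (C).

Conversely, assume (C), with $R$ in Class I or II. Fix a rule and fillers. For an axiom filler, put $T_i=x_i$. For a filler with hypothesis $\vdash x_i,\Lambda_i$, let $T_i$ be the product of the $\lambda^\perp$ with $\lambda\in\Lambda_i$.

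In both cases $\Vdash\ !_{\tau_i}T_i,\Theta_i$. Hence (C) gives a cut-free proof of

$$\vdash r(T_1,\dots,T_n),\Theta_1,\dots,\Theta_n .$$

Truncate this proof at the lowest sequents $\vdash T_i,\Xi$ whose test formula is one of the substituted products. No axiom contains a product, so we may replace these copies of $T_i$ by $x_i$ in the remaining derivation. It suffices to show that $\Lambda_i\Rightarrow\Xi$ at each new leaf.

By Lemma 3(1), this reduces to the following claim for $\lambda\in\Lambda_i$ and the multisets $\Xi'$ that arise:

$$\Vdash\lambda^\perp,\Xi'\quad\text{implies}\quad\lambda\Rightarrow\Xi'.$$

If $\lambda$ is an atom, this is Lemma 3(2). That settles Class I.

In Class II, each atom $q$ occurs in patterns only as $q$ or $?_\rho q$, for one fixed label $\rho$. Let $\lambda={?_\tau}p$. Remove the final structural rules from the proof of $\vdash\lambda^\perp,\Xi'$, leaving a proof of $\vdash\lambda^\perp,\Xi''$. There are three cases.

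* It is an axiom. Then $\Xi''=\lambda$.
* It ends with a functorial or unary promotion. The patterns in the premise are atoms. By Lemma 3(2), they consist of $p$ alone, so $\Xi''=\lambda$.
* It ends with a Girard promotion. Then $p\Rightarrow\Xi''$, and every member of $\Xi''$ begins with $?$. Structural rules have one slot, so this derivation splits into one derivation for each member of $\Xi''$. One member is derived from $p$ and must be $\lambda$. The others are derived from the empty multiset. Hence $\lambda\Rightarrow\Xi''$.

In each case $\lambda\Rightarrow\Xi'$, as required. ∎

## 8. Applications

**The systems of Bauer and Saurin.** Under the eight axioms of their Table 1, the finite system has cut elimination. This is [BS, Theorem 2], proved directly in their Appendix B.2. Theorem 1 therefore covers all systems in their main theorem.

**The systems of Bauer and Laurent.** Write $P_n(\sigma)$ when $R$ contains the promotion with head $\sigma$ and $n$ slots $(\sigma,[\varepsilon])$. Their systems have only these promotions, together with derelictions, general contractions (including weakenings) and diggings. By [BL, Theorem 1], the finite system has cut elimination under three conditions:

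1. If $m>0$, then $P_m(\sigma)$ and $P_n(\sigma)$ imply $P_{m+n-1}(\sigma)$.
2. For each contraction $(\tau,[\rho_1,\dots,\rho_k])$, $P_n(\tau)$ implies every $P_n(\rho_i)$.
3. For each digging $(\tau,[\rho_1\rho_2])$, $P_n(\tau)$ implies $P_n(\rho_1)$ and $P_n(\rho_2)$.

Theorem 1 now answers the question about digging in [BS].

**Corollary 7.** *Every Bauer–Laurent system satisfying these conditions retains cut elimination when fixed points and non-wellfounded proofs are added. No further restriction on digging is needed.*

The next class needs no compatibility axioms at all. It allows absorption, digging to any depth, and rules combining them with contraction.

**Corollary 8.** *Let $R$ consist of the promotions $P_n(\sigma)$ for all $n$ and $\sigma$, together with an arbitrary set of one-slot structural rules. Then $\mu\mathsf{LL}^\infty(R)$ has cut elimination.*

*Proof.* We check (C). Suppose $\Vdash\ !_\tau T,\Theta$. Removing the final structural rules leaves an axiom or a promotion. In either case there is $\Theta'$ with $\Vdash T,\Theta'$ and $?_\tau\Theta'\Rightarrow\Theta$.

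For a promotion, do this for each slot, form the product, promote, and restore the structural rules.

For a structural rule $(\tau,W)$, repeated promotion gives $\Vdash\ !_wT,\ ?_w\Theta'$ for each $w\in W$. Form the product, apply the rule once for each member of $\Theta'$, and restore the structural rules. ∎
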